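\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ch}{\operatorname{ch}}
\allowdisplaybreaks[1]

\title[Basis and frame criteria for Cauchy kernels]
{Basis and frame criteria for Cauchy kernels\\ on Ahlfors regular sets}
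\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For an Ahlfors regular measure $\mu$ of dimension $s<1$ on the line,
the constant and the Cauchy kernels at the zeros of the Cauchy
transform form an orthogonal basis of $L^2(\mu)$. We classify all
systems obtained by moving each pole in the complex plane by at most a
fraction $\kappa<1/2$ of its distance to the support. Every such
system is complete, and the constant $1/2$ cannot be increased. The
system is a Riesz basis exactly when the displacements satisfy one
Carleson inequality, weighted by explicit finite products. A Bessel
system of this kind is a frame exactly when the same weights satisfy
an isoperimetric inequality on a tree. Its excess is then the number
of points at which the weighted packing mass is locally infinite. This
solves a classification problem posed by Withanachchi. The results
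extend to $L^p(\mu)$ in an explicit range, which contains $1<p\le2$
and contains all $1<p<\infty$ when $s\le1/2$.
\end{abstract}
\maketitle

\section{Introduction}

Fix $0<s<1$ and an $s$-Ahlfors regular probability measure $\mu$ with
compact support $E\subset\R$. In every bounded gap $g$ of $E$, of
length $\ell_g$, the function
\[
 F(z)=\int_E\frac{d\mu(t)}{t-z}
\]
vanishes at one point $a_g$. Given complex numbers $b_g$, put
\[
 w_g=F'(a_g)^{-1},\qquad
 e_g(x)=\frac{\sqrt{w_g}}{x-a_g},\qquad
 q_g(x)=\frac{\sqrt{w_g}}{x-b_g},\qquad
 \lambda_g=|b_g-a_g|^2\ell_g^{s-2}.
\]
Withanachchi \cite{W} showed that the orthonormal basis
$\{1\}\cup(e_g)$ is unconditional in $L^p(\mu)$, $1<p<\infty$, and
studied its stability. For admissible poles, \cite[Theorem~1]{W}
identifies the Bessel property of $(q_g)$ with Carleson packing of
$(\lambda_g)$. It gives a basis when the packing of the small gaps is
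small enough, and it shows that finite packing also allows frames of
any excess. An exact classification is obtained in
\cite[Theorem~4]{W} for convergent shifts along finitely many chains
in a Cantor set of ratio at most $1/256$. The classification of general
arrays is left open in \cite[Section~8.1]{W}, even on one Cantor set.

We give this classification on every regular set and for every array
with
\[
 \kappa:=\sup_g\frac{|b_g-a_g|}{\dist(a_g,E)}<\frac12 .
\]
All arrays that are admissible in \cite{W} have this property.

\subsection*{A weighted packing criterion}
The gaps of length at least $2^{-k}$ divide $E$ into cells. To such a
cell $Q$, with left endpoint $x_Q$ and convex hull $I_Q$, attach the
number
\[
 \omega_Q=\prod_{\ell_g\ge2^{-k}}
          \left|\frac{x_Q-b_g}{x_Q-a_g}\right|.
\]
Let $\omega_g$ be the number attached to the last cell whose hull
contains $g$. By Theorem~\ref{thm:basis}, $\{1\}\cup(q_g)$ is a Riesz
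basis of $L^2(\mu)$ if and only if
\[
 \sum_{g\subset I_Q}\lambda_g\omega_g^2\le C\mu(Q)\omega_Q^2
 \qquad\text{for all cells }Q.
\]
The Bessel property is a consequence of this inequality and need not
be assumed.

\subsection*{Frames and their excess}
For frames, one may remove disjoint subcells $R_1,R_2,\dots$ from $Q$
and add their weights to the right side. Theorem~\ref{thm:frame} states
that a Bessel system $\{1\}\cup(q_g)$ is a frame if and only if
\[
 \sum_{g\subset I_Q\setminus\bigcup_jI_{R_j}}\lambda_g\omega_g^2
 \le C\Bigl(\mu(Q)\omega_Q^2+\sum_j\mu(R_j)\omega_{R_j}^2\Bigr)
\]
whenever the left side is finite. The excess is the number of points
of $E$ near which $\sum_g\lambda_g\omega_g^2$ diverges.
Corollary~\ref{cor:cones} evaluates these conditions for poles moved
in finitely many cones. It contains the chain classification of
\cite{W} and needs no self-similarity, thinness, or convergence of the
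shifts.

\subsection*{Completeness}
Both criteria rest on a bound for negative moments of $\omega$.
Bernoulli's inequality compares a power of $\omega$ with the weight of
a real array whose displacements are about twice as large. When
$\kappa<1/2$, the poles of that array stay in their gaps. They are
then the zeros of a Herglotz function, and positivity gives the bound.
A first consequence is Theorem~\ref{thm:complete}: the system is always
complete in $L^2(\mu)$, whether or not it is Bessel. Any constant
larger than $1/2$ allows incomplete Bessel systems.

\subsection*{Relation to earlier work}
From \cite{W} we take the canonical basis, the geometry of the cells,
and the boundedness criterion; these are restated in
Section~\ref{sec:prelim}. The product $\prod(z-b_g)/(z-a_g)$ is already
used there, to replace finitely many poles and to prove completeness
for chains. That completeness proof removes finitely many isolated
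singularities. Here the singular set can be all of $E$.

The dyadic precedent for Theorem~\ref{thm:basis} is due to Pereyra
\cite{Pe}; see also \cite[Theorem~1.3]{PW}. For a real symbol $b$ whose
associated product is a doubling weight, she characterizes the
invertibility of $I-\pi_b$, with $\pi_b$ the paraproduct, by a reverse
H\"older inequality. These products come from Fefferman, Kenig, and
Pipher \cite{FKP}, and weighted summation conditions of the form
displayed above come from Buckley \cite{Bu}. In
\cite[Corollary~5.6]{W}, Pereyra's theorem yields a sufficient
condition for real arrays on sufficiently thin Cantor sets. We work
with the Cauchy kernels directly, so no small parameter is needed. We
know of no earlier form of the frame criterion or of the excess
formula for general arrays.

Describing bases of kernels by a generating function and a Lagrange
series is classical \cite{Pa,LS}. Belov, Mengestie, and Seip
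\cite[Theorem~1.3]{BMS} reduce the invertibility of a discrete Hilbert
transform to exact uniqueness and a second inequality with two
weights. They make this explicit for lacunary nodes, which is the
setting of a single chain. Theorem~\ref{thm:complete} is an analogue
of Levinson's completeness theorem for exponentials \cite{Le}, and our
counterexample repeats his symmetric shift of a lattice at every
scale. The passage from an isoperimetric inequality to a Sobolev
inequality in Section~\ref{sec:suff} is Cheeger's coarea argument
\cite{Ch}, in its form for graphs \cite{Do}.

The results are stated in Section~\ref{sec:results}, after the
preliminaries. Section~\ref{sec:product} estimates the product, and
Sections~\ref{sec:complete}, \ref{sec:frames}, and~\ref{sec:bases}
prove the three theorems in turn. Section~\ref{sec:questions} lists
the cases that we do not settle.

\section{Preliminaries}\label{sec:prelim}

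\subsection{Regular sets and the canonical basis}
We normalize $\min E=0$, $\max E=1$, and assume
$A^{-1}r^s\le\mu(B(x,r))\le Ar^s$ for $x\in E$, $0<r\le1$. Throughout,
$1<p<\infty$, $p'=p/(p-1)$, and $L^p=L^p(\mu)$. The pairing
$\langle f,h\rangle=\int fh\,d\mu$ is bilinear. The centered maximal
operator $M$ of $\mu$ is bounded on $L^p$. Since $s<1$, a sum over
annuli gives
\begin{equation}\label{eq:max}
 \int_E\frac{|f(y)|\,d\mu(y)}{r+|x-y|}\lesssim r^{s-1}Mf(x),
 \qquad x\in E,\quad r>0.
\end{equation}

Let $\mathcal O$ be the space of holomorphic functions on
$\widehat\C\setminus E$ that vanish at infinity. For $h\in L^1$, the
function $F_h(z)=\int h(t)(t-z)^{-1}d\mu(t)$ lies in $\mathcal O$. It
determines the moments of $h\,d\mu$, and hence $h$. The zeros of $F$
are the points $a_g$ and $\infty$, and they are simple. Partial
fractions give
\begin{equation}\label{eq:pf}
 F_{e_g}(z)=F(z)e_g(z).
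\end{equation}
By \cite[Proposition~2.2 and Section~4]{W}, there is $0<c_*\le1/2$ with
\[
 \dist(a_g,E)\ge c_*\ell_g,\qquad w_g\asymp\ell_g^{2-s},
\]
and $\{1\}\cup(e_g)$ is an orthonormal basis of $L^2$ and an
unconditional basis of every $L^p$.

\subsection{The tree of cells}
Put $r_k=2^{-k}$, and let $\cQ_k$ be the partition of $E$ by the gaps
of length at least $r_k$. Thus $\cQ_0=\{E\}$. For $Q\in\cQ_k$, write
$r_Q=r_k$ and $x_Q=\min Q$, and let $I_Q$ be the convex hull of $Q$.
By \cite[Section~2.3]{W} and regularity,
\[
 \diam Q\asymp r_Q,\qquad \mu(Q)\asymp r_Q^s,\qquad
 \dist(Q,E\setminus Q)\ge r_Q,
\]
and $I_Q$ contains a gap of length comparable to $r_Q$.

The disjoint union $\T$ of the $\cQ_k$ is a tree of bounded degree.
Equal sets at different levels count as different vertices. We write
$R\preceq Q$ if $R$ is $Q$ or a descendant of $Q$, and
$\T(Q)=\{R:R\preceq Q\}$. A gap with $r_{k+1}\le\ell_g<r_k$ lies in the
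hull of one vertex $Q(g)\in\cQ_k$. The map $g\mapsto Q(g)$ has bounded
multiplicity, and $g\subset I_Q$ exactly when $Q(g)\preceq Q$. From
\eqref{eq:max},
\begin{equation}\label{eq:coeff}
 \sqrt{w_g}\,|\langle f,e_g\rangle|\lesssim\ell_g\inf_{Q(g)}Mf.
\end{equation}

For $x\in E$, regularity allows only $O((d/t)^s)$ gaps with
$t/2\le\ell_g<t$ and $|x-a_g|\le d$. It follows that, for $0<r\le1$,
\begin{equation}\label{eq:sums}
 \sum_{\ell_g<r}\frac{\ell_g}{r+|x-a_g|}\lesssim1,
 \qquad
 \sum_{\ell_g\ge r}\frac{r\ell_g}{|x-a_g|^2}\lesssim1.
\end{equation}
Indeed, the gaps of length about $t$ contribute $O((t/r)^{1-s})$ to the
first sum and $O(r/t)$ to the second.

\subsection{Pole arrays and packing}
An \emph{array} is a family $b_g=a_g+\delta_g\in\C$ with
$\kappa=\sup_g|\delta_g|/\dist(a_g,E)<1$. Then
$|x-b_g|\asymp|x-a_g|$ for $x\in E$. Implicit constants depend on $A$,
$s$, an upper bound for $\kappa$, the exponents, and the constants in
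any hypothesis that is in force. Define the synthesis operator on
finite canonical sums by
\[
 \A1=1,\qquad \A e_g=q_g.
\]
In $L^2$, the system $\{1\}\cup(q_g)$ is Bessel when $\A$ is bounded.
It is a frame when $\A$ is bounded and onto, and its excess is then
$\dim\ker\A$.

For $\Omega\subset\T$, put
$\lambda(\Omega)=\sum_{Q(g)\in\Omega}\lambda_g$. The array has
\emph{finite packing} if
\[
 \mathcal C:=\sup_{Q\in\T}\frac{\lambda(\T(Q))}{\mu(Q)}<\infty.
\]
By the geometry of the cells, this is equivalent to the condition on
balls used in \cite{W}. We quote \cite[Theorem~1 and
Proposition~5.12]{W}: if $|\delta_g|\le c_0\ell_g$ with $c_0<c_*/2$,
then $\A$ is bounded on a given $L^p$ exactly when the packing is
finite. These are the admissible arrays of \cite{W}; they have
$\kappa\le c_0/c_*<1/2$.

\begin{lemma}\label{lem:bounded}
For every array, the following are equivalent: finite packing,
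boundedness of $\A$ on $L^p$, and
\begin{equation}\label{eq:positive}
 \Bigl\|\sum_g|\langle f,e_g\rangle|
       \frac{\sqrt{w_g}\,|\delta_g|}{(x-a_g)^2}\Bigr\|_p
 \lesssim\|f\|_p .
\end{equation}
\end{lemma}

\begin{proof}
On $E$ we have
\[
 q_g-e_g=\frac{\sqrt{w_g}\,\delta_g}{(x-a_g)^2}
          \Bigl(1-\frac{\delta_g}{x-a_g}\Bigr)^{-1}.
\]
The last factor is bounded and has real part at least $1/2$.
Unconditionality lets us choose the arguments of the coefficients of
$f$ freely. Hence $\A$ is bounded exactly when \eqref{eq:positive}
holds. Multiplying all $\delta_g$ by $c_*/2$ affects neither
\eqref{eq:positive} nor finite packing, and it makes the array
admissible. The quoted result now applies.
\end{proof}

\subsection{Contours}
Put $c=(1-\kappa)c_*/4$ and
\[
 \Pi_Q(t)=[\min Q-tcr_Q,\ \max Q+tcr_Q]\times[-tr_Q,\ tr_Q].
\]
Let $\Gamma_Q$ and $\Gamma_Q'$ be the positively oriented boundaries
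of $\Pi_Q(1)$ and $\Pi_Q(3/2)$. Both enclose $Q$ and the poles
$a_g,b_g$ with $g\subset I_Q$; these poles have real part in $I_Q$ and
imaginary part at most $r_Q/2$ in modulus. All other poles and points
of $E$ have real part at distance at least $4cr_Q$ from $I_Q$. So, if
$\xi$ is a pole or a point of $E$,
\begin{equation}\label{eq:dist}
 |z-\xi|\asymp r_Q+|x-\xi|,
 \qquad z\in\Gamma_Q\cup\Gamma_Q',\quad x\in Q.
\end{equation}
When $\xi$ is not enclosed, this holds for all $z\in\Pi_Q(3/2)$.

The rectangles of one level are disjoint. The curve $\Gamma_R$ lies
inside $\Gamma_S'$ if $R\preceq S$, and outside it otherwise. In both
cases their distance is at least $c\max(r_R,r_S)/4$. Therefore
\begin{equation}\label{eq:dist2}
 |z-\zeta|\gtrsim r_R+|x-y|,\qquad
 z\in\Gamma_R,\quad\zeta\in\Gamma_S',\quad x\in R,\quad y\in S.
\end{equation}
For a function $H$ defined on the contours, set
\[
 H^*(x)=\sup_{Q\ni x}\max_{\Gamma_Q}|H|,\qquad x\in E.
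\]

\section{Main results}\label{sec:results}

Define
\[
 P_k(z)=\prod_{\ell_g\ge r_k}\frac{z-b_g}{z-a_g},\qquad
 \omega_Q=|P_k(x_Q)|\quad(Q\in\cQ_k),\qquad \omega_g=\omega_{Q(g)}.
\]
For a vertex $Q$ and a set of vertices $\Omega$, put
\[
 m(Q)=\mu(Q)\omega_Q^{p'},\qquad m(\Omega)=\sum_{Q\in\Omega}m(Q),\qquad
 \Lambda(\Omega)=\sum_{Q(g)\in\Omega}\lambda_g\omega_g^{p'}.
\]
Our hypothesis on the array and the exponent is
\begin{equation}\label{eq:range}
 \kappa<\frac12,\qquad\text{and}\qquad
 s\le\frac12\quad\text{or}\quad(2-s)\kappa<1-s+\frac sp .
\end{equation}
For $p\le2$, this says only that $\kappa<1/2$. For $p\ge2$, it holds
whenever $\kappa<1/p$. It holds for every $p$ if
$\kappa\le(1-s)/(2-s)$.

\begin{theorem}[Completeness and its sharp constant]\label{thm:complete}
Under \eqref{eq:range}, the system $\{1\}\cup(q_g)$ is complete in
$L^p(\mu)$. On the other hand, given $1/p<\kappa_0<1$, there are an
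Ahlfors regular measure of dimension less than one and a real array
with $\kappa\le\kappa_0$ and finite packing for which the system is
incomplete in $L^p(\mu)$.
\end{theorem}

Thus, for each $p\ge2$, the threshold for completeness over all
regular measures is $\kappa=1/p$.

A \emph{region} is a set
$\Omega=\T(Q)\setminus\bigcup_{R\in\cR}\T(R)$, where $\cR$ is a family
of pairwise disjoint proper descendants of $Q$, possibly empty or
infinite. We call $Q$ the \emph{top} and the members of $\cR$ the
\emph{exits}, and we write $\partial\Omega=\{Q\}\cup\cR$. The
\emph{singular set} of the array is
\[
 \Sigma_p=\{x\in E:\Lambda(\T(Q))=\infty
               \text{ for every vertex }Q\ni x\}.
\]

\begin{theorem}[Frames and excess]\label{thm:frame}
Assume \eqref{eq:range} and finite packing. Then $\A$ maps $L^p(\mu)$
onto itself if and only if there is a constant $C$ such that
\begin{equation}\label{eq:iso}
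 \Lambda(\Omega)\le C\,m(\partial\Omega)
 \qquad\text{for every region $\Omega$ with }\Lambda(\Omega)<\infty.
\end{equation}
In that case
\[
 \dim\ker\A=\#\Sigma_p\in\{0,1,2,\dots,\infty\}.
\]
If \eqref{eq:iso} fails, the range of $\A$ is dense and not closed. In
particular, $\A$ is Fredholm exactly when \eqref{eq:iso} holds and
$\Sigma_p$ is finite, and its index is then $\#\Sigma_p$.
\end{theorem}

\begin{theorem}[The basis criterion]\label{thm:basis}
Under \eqref{eq:range}, the following are equivalent.
\begin{enumerate}
\item The system $\{1\}\cup(q_g)$ is an unconditional basis of
$L^p(\mu)$.
\item The operator $\A$ extends to an isomorphism of $L^p(\mu)$.
\item There is a constant $C$ such that
\begin{equation}\label{eq:weighted}
 \sum_{g\subset I_Q}\lambda_g\omega_g^{p'}\le C\mu(Q)\omega_Q^{p'}
 \qquad(Q\in\T).
\end{equation}
\item The packing is finite, and there is a constant $C$ such that
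\[
 \Bigl(\frac1{\mu(Q)}\int_Q|P_k|^{p'}d\mu\Bigr)^{1/p'}\le C\omega_Q
 \qquad(Q\in\T,\ r_k\le r_Q).
\]
\end{enumerate}
For $p=2$, these conditions characterize Riesz bases.
\end{theorem}

Call an array \emph{conical} at distinct points $x_1,\dots,x_N\in E$
if, for some $C$, every gap with $b_g\ne a_g$ satisfies
$\min_j|a_g-x_j|\le C\ell_g$. Put $m_{j,k}=2^{-ks}|P_k(x_j)|^{p'}$. We
say that $x_j$ is \emph{decaying}, respectively \emph{growing}, if
there are $C$ and $\theta<1$ such that, for all $k,n\ge0$,
\[
 m_{j,k+n}\le C\theta^nm_{j,k},
 \qquad\text{respectively}\qquad
 m_{j,k}\le C\theta^nm_{j,k+n}.
\]

\begin{corollary}[Conical arrays]\label{cor:cones}
For a conical array satisfying \eqref{eq:range}, $\A$ is bounded on
$L^p(\mu)$ and has dense range. It is onto exactly when each $x_j$ is
decaying or growing. In that case $\dim\ker\A$ is the number of
growing points.
\end{corollary}

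For example, take a symmetric Cantor set with two branches and any
ratio $\rho<1/2$, with its natural measure. Move the poles $a_{j,n}$
of finitely many endpoint chains, one gap per generation, converging
to points $x_j$. If $|b_{j,n}-x_j|/|a_{j,n}-x_j|\to\vartheta_j$, then
$x_j$ is decaying for $\vartheta_j<2^{1/p'}$, growing for
$\vartheta_j>2^{1/p'}$, and neither at equality. For $p=2$ and
$\rho\le1/256$, these are the critical circles of
\cite[Theorem~4]{W}.

\begin{remark}\label{rem:tail}
Hypothesis \eqref{eq:range} is used only through the inequalities for
$\omega$ in Lemmas~\ref{lem:growth} and~\ref{lem:moment}. Moving
finitely many poles changes $\omega$ by factors bounded above and
below. The results therefore hold for every array that satisfies
\eqref{eq:range} with $\kappa$ replaced by
$\limsup_{\ell_g\to0}|\delta_g|/\dist(a_g,E)$. This includes, for all
$s$ and $p$, the arrays with sufficiently small tail packing treated
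in \cite[Theorem~1]{W}.
\end{remark}

\section{The generating product}\label{sec:product}

Since $\sum_g|\delta_g|\le1$, the products $P_k$ converge to a
meromorphic function $P$ on $\widehat\C\setminus E$, with
$P(\infty)=1$. The function
\[
 G=FP
\]
belongs to $\mathcal O$. Its zeros are the points $b_g$ and $\infty$,
and they are simple.

\begin{lemma}\label{lem:size}
Let $Q\in\cQ_k$. Then $|P_k|\asymp\omega_Q$ on $Q$, and
$\omega_R\asymp\omega_Q$ for every child $R$ of $Q$. Moreover,
\[
 |P|\asymp\omega_Q,\quad |F|\asymp r_Q^{s-1}
 \quad\text{on }\Gamma_Q\cup\Gamma_Q',
 \qquad\qquad |G'(b_g)|\asymp\omega_g/w_g .
\]
In particular,
\begin{equation}\label{eq:ratio}
 \frac{\omega_R}{\omega_Q}\asymp
 \prod_{r_R\le\ell_g<r_Q}\Bigl|1-\frac{\delta_g}{x-a_g}\Bigr|,
 \qquad x\in R\preceq Q.
\end{equation}
\end{lemma}

\begin{proof}
On $\Pi_Q(3/2)$, \eqref{eq:dist} and the second sum in \eqref{eq:sums}
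give $|P_k'/P_k|\lesssim1/r_Q$. Hence $|P_k|\asymp\omega_Q$ on this
rectangle. Suppose that
$|z-a_g|\asymp|z-b_g|\asymp r_Q+|x_Q-a_g|$ for all $g$ in some family
of gaps shorter than $r_Q$. Then the first sum in \eqref{eq:sums}
bounds $\sum\bigl|\log|(z-b_g)/(z-a_g)|\bigr|$ over this family. We use
this three times.

For $z$ on the contours and all short gaps, it gives
$|P(z)|\asymp\omega_Q$. For $z=x_R$ and the gaps with
$r_{k+1}\le\ell_g<r_k$, it gives $\omega_R\asymp\omega_Q$. For
$Q=Q(g)$, $z=b_g$, and all short gaps other than $g$, it gives
\[
 |G'(b_g)|\asymp\omega_g\Bigl|\frac{F(b_g)}{b_g-a_g}\Bigr|
 =\omega_g\left|\int_E\Bigl(1-\frac{\delta_g}{t-a_g}\Bigr)^{-1}
            \frac{d\mu(t)}{(t-a_g)^2}\right|
 \asymp\frac{\omega_g}{w_g}.
\]
The quotient means $F'(a_g)$ when $b_g=a_g$. In the last step, the
first factor of the integrand is bounded and has real part at least
$1/2$.

The upper bound for $F$ follows from \eqref{eq:dist} and
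\eqref{eq:max}. On the horizontal sides, integration over $Q$ gives
$|\Im F|\gtrsim r_Q^{s-1}$. On a vertical side that misses $[0,1]$, it
gives $|\Re F|\gtrsim r_Q^{s-1}$. Any other vertical side crosses a
gap $g$ adjacent to $Q$. There $|z-a_g|\asymp\ell_g$, and
\[
 \Re\frac{F(z)}{z-a_g}
 =\int_E\frac{t-\Re z}{(t-a_g)|t-z|^2}\,d\mu(t)
 \gtrsim\frac{\mu(Q)}{\ell_gr_Q},
\]
because the integrand is positive on $E$.
\end{proof}

\begin{lemma}\label{lem:growth}
\textup{(a)} If $R\preceq Q$, then
$\omega_R/\omega_Q\lesssim(r_Q/r_R)^s$. If $\kappa<1/2$, then also
$\omega_Q/\omega_R\lesssim(r_Q/r_R)^s$.

\textup{(b)} If $t\ge1$ and $t\kappa<1$, then
\[
 \sum_{R\preceq Q}\Bigl(\frac{r_R}{r_Q}\Bigr)^{2-s}
       \Bigl(\frac{\omega_Q}{\omega_R}\Bigr)^t\lesssim1
 \qquad(Q\in\T).
\]
\end{lemma}

\begin{proof}
First let the array be real. Then $P_k$ is a finite canonical sum and
is positive on $E$. By \eqref{eq:pf}, $FP_k$ is the Cauchy transform of
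the positive measure $P_k\,d\mu$. Hence $G$ maps the upper half-plane
into itself. The Schwarz--Pick lemma gives $|G'(z)|\le|G(z)|/\Im z$,
and so
\[
 |G(x+ir_R)|\le\frac{r_Q}{r_R}|G(x+ir_Q)|,\qquad x\in R\preceq Q.
\]
By Lemma~\ref{lem:size}, this is the first inequality of (a).

The function $-1/G$ also maps the upper half-plane into itself, and
its Herglotz measure has mass $1/G'(b_g)$ at $b_g$. Thus
\[
 \sum_g\frac{\Im z}{G'(b_g)|z-b_g|^2}
 \le\Im\frac{-1}{G(z)}\le\frac1{|G(z)|}.
\]
At $z=x_Q+ir_Q$, this yields
$\sum_{g\subset I_Q}\ell_g^{2-s}/\omega_g\lesssim r_Q^{2-s}/\omega_Q$.
For each $R\preceq Q$, choose a gap $g\subset I_R$ with
$\ell_g\asymp r_R$. Then $\omega_g\asymp\omega_R$, and each gap is
chosen a bounded number of times. This proves (b) for real arrays and
$t=1$.

For a general array, apply these two results to auxiliary real arrays
and use \eqref{eq:ratio}. Write $\zeta_g=\delta_g/(x-a_g)$. For (b),
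take the displacements $t\Re\delta_g$. They form an array because
$t\kappa<1$, and Bernoulli's inequality gives
\[
 |1-\zeta_g|^t\ge(1-\Re\zeta_g)^t\ge1-t\Re\zeta_g>0,\qquad x\in E.
\]
Thus $(\omega_Q/\omega_R)^t$ is at most a constant times the
corresponding first power for the auxiliary array. For (a), fix
$x\in R$ and take the displacements
$|\delta_g|\operatorname{sgn}(a_g-x)$. Their factors at $x$ are
$1+|\zeta_g|\ge|1-\zeta_g|$. If $\kappa<1/2$, dividing these
displacements by $1-\kappa$ still gives an array. Its factors at $x$
are $1+|\zeta_g|/(1-\kappa)\ge|1-\zeta_g|^{-1}$.
\end{proof}

\begin{lemma}\label{lem:moment}
Assume \eqref{eq:range}. There are $1<\tau<p'$ and $\varepsilon>0$ such
that, for all $Q\in\T$, $j\ge0$, and measurable $\varphi\ge0$,
\[
 \sum_{\substack{R\preceq Q\\ r_R=2^{-j}r_Q}}
       \frac{r_R}{\omega_R}\inf_R\varphi
 \lesssim2^{-\varepsilon j}\frac{r_Q}{\omega_Q}
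   \Bigl(\frac1{\mu(Q)}\int_Q\varphi^\tau d\mu\Bigr)^{1/\tau}.
\]
\end{lemma}

\begin{proof}
Let $X$ be the function on $Q$ equal to
$2^{-j(1-s)}\omega_Q/\omega_R$ on each $R$ in the sum. Take its norms
with respect to $\mu/\mu(Q)$. By H\"older's inequality, it suffices to
prove $\|X\|_{p_1}\lesssim2^{-\varepsilon j}$ for some $p<p_1<\infty$,
and then to put $\tau=p_1'$.

Let $t>2$ satisfy $t\kappa<1$. Lemma~\ref{lem:growth}(b) bounds the
$\ell^t$ norm of the numbers $\omega_Q/\omega_R$ by $C2^{j(2-s)/t}$.
The same bound holds for their $\ell^\nu$ norm if $\nu\ge t$. Hence
\begin{equation}\label{eq:X}
 \|X\|_\nu\lesssim2^{-j[1-s+s/\nu-(2-s)/t]},\qquad \nu\ge t.
\end{equation}
At $\nu=t$, the bracket equals $(1-s)(1-2/t)>0$. If $s\le1/2$, then
$X\lesssim1$ by Lemma~\ref{lem:growth}(a), so all finite moments of $X$
decay exponentially. Otherwise \eqref{eq:range} lets us choose $p_1>p$
and $t$ as above with $(2-s)/t<1-s+s/p_1$. Now use \eqref{eq:X} with
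$\nu=\max(t,p_1)$.
\end{proof}

\begin{lemma}\label{lem:cone}
A conical array has finite packing. Let $k_0$ be a level whose cells
separate $x_1,\dots,x_N$, and let $Q_{j,k}\in\cQ_k$ contain $x_j$. Then
$\omega_R\asymp\omega_{Q_{j,k}}$ for
$R\in\T(Q_{j,k})\setminus\T(Q_{j,k+1})$ and $k\ge k_0$. Outside
$\bigcup_j\T(Q_{j,k_0})$, one has $\omega_R\asymp1$.
\end{lemma}

\begin{proof}
Each dyadic band of lengths contains a bounded number of moved gaps.
Hence $\sum_{\ell_g<r}\lambda_g\lesssim r^s$, and the packing is
finite. If $R\ne Q_{j,k}$ is as stated and $x\in R$, then
$\min_i|x-x_i|\ge r_{k+1}$. Every moved gap therefore satisfies
\[
 |x-a_g|\gtrsim|x-a_g|+\ell_g\gtrsim\min_i|x-x_i|\gtrsim r_k.
\]
Now \eqref{eq:ratio} and the first sum in \eqref{eq:sums} give
$\omega_R\asymp\omega_{Q_{j,k}}$. The same argument applies below a
cell of level $k_0$ that contains no $x_i$, and only finitely many
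vertices remain.
\end{proof}

\section{Completeness}\label{sec:complete}

We first describe the functions $F_h/F$ by their size on the contours.

\begin{lemma}\label{lem:hardy}
For $h\in L^1$, one has $(F_h/F)^*\lesssim Mh$. Conversely, if
$\Psi\in\mathcal O$ and $(\Psi/F)^*\in L^{p'}$, then $\Psi=F_h$ for a
unique $h\in L^{p'}$, and $\|h\|_{p'}\lesssim\|(\Psi/F)^*\|_{p'}$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:dist}, \eqref{eq:max}, and
Lemma~\ref{lem:size}. For the second, put $H=\Psi/F$. Its only possible
poles are simple poles at the $a_g$. Let $h_k$ be the sum of
$H(\infty)$ and the principal parts at the $a_g$ with $\ell_g\ge r_k$.
This is a finite canonical sum. By Cauchy's formula,
\[
 \sum_{Q\in\cQ_k}\frac1{2\pi i}\int_{\Gamma_Q}
        \frac{H(\zeta)}{\zeta-z}\,d\zeta
\]
equals $h_k(z)$ inside the contours and $h_k(z)-H(z)$ outside them. For
$z=x\in E$, we obtain
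\[
 |h_k(x)|\lesssim r_k^{1-s}\int_E\frac{H^*(y)\,d\mu(y)}{r_k+|x-y|}
 \lesssim MH^*(x).
\]
For fixed $z\notin E$, the sum is $O(r_k^{1-s}\|H^*\|_1)$. Let $h$ be a
weak limit point of $(h_k)$ in $L^{p'}$. By \eqref{eq:pf},
$F_h=\lim Fh_k=\Psi$.
\end{proof}

\begin{lemma}[Lagrange formula]\label{lem:lagrange}
Assume \eqref{eq:range}, and let $\Psi\in\mathcal O$. Suppose that
there are $\varphi\in L^{p'}$ and constants $\sigma_Q$ such that
$|\Psi/F-\sigma_QP|\le\inf_Q\varphi$ on $\Gamma_Q$ for all $Q\in\T$.
Then $\Phi=\Psi/G$ satisfies
\[
 \Phi(z)=\Phi(\infty)+\lim_{k\to\infty}\sum_{\ell_g\ge r_k}
          \frac{\Psi(b_g)}{G'(b_g)(z-b_g)}.
\]
In particular, this holds for $\Psi=F_h$ with $h\in L^{p'}$.
\end{lemma}

\begin{proof}
Fix $z\notin E$ different from the poles. For large $k$, the error of
the $k$th partial sum is
\[
 \sum_{Q\in\cQ_k}\frac1{2\pi i}\int_{\Gamma_Q}
        \frac{\Phi(\zeta)-\sigma_Q}{z-\zeta}\,d\zeta .
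\]
By Lemma~\ref{lem:size}, its modulus is at most
$C_z\sum_{Q\in\cQ_k}r_Q\omega_Q^{-1}\inf_Q\varphi$. This tends to zero
by Lemma~\ref{lem:moment}. For $\Psi=F_h$, take $\sigma_Q=0$ and
$\varphi=CMh$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
A function $h\in L^{p'}$ annihilates the system exactly when
$(F_h/F)(\infty)=\int h\,d\mu=0$ and $F_h(b_g)=0$ for all $g$. Under
\eqref{eq:range}, Lemma~\ref{lem:lagrange} then gives $F_h=0$. This
proves completeness.

We describe the counterexample in coordinates centered at the origin;
an affine map restores the normalization. Fix $1/p<\beta<\kappa_0$. For
small $\varepsilon>0$ and a large integer $N$, put
\[
 D=2N+1,\qquad \rho=\frac{\varepsilon}{N+\varepsilon},\qquad
 d=\lfloor\varepsilon N\rfloor .
\]
Let $\mu$ be the self-similar measure with equal weights for the maps
$t\mapsto j+\rho t$, $|j|\le N$. The convex hull of $\rho E$ is
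$[-\varepsilon,\varepsilon]$, and $\mu$ is Ahlfors regular of dimension
$\log D/\log(1/\rho)<1$.

Let $n\ge0$, and let $z$ be real with $|z|\le\varepsilon N$ and
$\dist(z,\mathbb Z)\ge1/4$. We claim that, with an absolute constant,
\begin{equation}\label{eq:cot}
 D^{n+1}\rho^nF(\rho^nz)=-\pi\cot\pi z+O(\varepsilon).
\end{equation}
The set $\rho^nE$ contributes to the left side
\[
 \sum_{|j|\le N}\int_E\frac{d\mu(t)}{j+\rho t-z}
 =\sum_{|j|\le N}\frac1{j-z}+O(\varepsilon)
 =-\pi\cot\pi z+O(\varepsilon).
\]
The rest of $E$ consists of the sets $\rho^{n-l}(j+\rho E)$ with
$1\le l\le n$ and $0<|j|\le N$. By symmetry, the sets with indices
$(l,j)$ and $(l,-j)$ together contribute $O(|z|D^l\rho^{2l}j^{-2})$.
The total is $O(\varepsilon ND\rho^2)=O(\varepsilon)$, which proves
\eqref{eq:cot}.

For $n\ge0$ and $0\le j<d$, the zeros of $F$ in the gaps
$\pm\rho^n(j+\varepsilon,j+1-\varepsilon)$ are therefore
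$\pm\rho^n(j+\frac12+O(\varepsilon))$. Move each of them toward $0$ by
$\beta\rho^n/2$, and leave the other poles in place. Fix $\varepsilon$
so small that $\kappa\le\kappa_0$ for all $N$. The array is conical at
$0$, so its packing is finite. The poles with a given $n$ contribute to
the product at $0$ a positive factor that is at most
\[
 \prod_{0\le j<d}\Bigl(1-\frac{\beta}{2(j+1)}\Bigr)^2\le d^{-\beta}.
\]

Let $\Psi(z)=G(z)/z$. It lies in $\mathcal O$ because $0\in E$. In the
next estimates, constants may depend on $N$. Suppose that
$x\in\rho^nE\setminus\rho^{n+1}E$, $x\in Q$, and $z\in\Gamma_Q$. Then
$|z|\asymp r_Q+|x|\asymp\rho^l$ for some $0\le l\le n$, and
Lemma~\ref{lem:cone} gives $\omega_Q\lesssim d^{-\beta l}$. Since
$d^{-\beta}/\rho\ge1$, we get
$(\Psi/F)^*(x)\lesssim(d^{-\beta}/\rho)^n$. Hence
\[
 \|(\Psi/F)^*\|_{p'}^{p'}
 \lesssim\sum_{n\ge0}\bigl(D^{-1}(d^{-\beta}/\rho)^{p'}\bigr)^n .
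\]
The ratio of this series is $O_\varepsilon(N^{(1-\beta)p'-1})$, which
is less than one for large $N$ because $\beta>1/p$. By
Lemma~\ref{lem:hardy}, $\Psi=F_h$ with $0\ne h\in L^{p'}$. Since $\Psi$
vanishes at every $b_g$ and $(\Psi/F)(\infty)=0$, the function $h$
annihilates the system.
\end{proof}

\section{Frames and excess}\label{sec:frames}

\subsection{Stopping cells}\label{sec:stop}
For a family $\cR$ of disjoint cells, write
$\mu(\cR)=\sum_{R\in\cR}\mu(R)$. The next lemma says that $\omega$ can
change by a large factor only at the cost of packing mass. It holds
for every array.

\begin{lemma}\label{lem:log}
There is $C_1=C_1(A,s,\kappa)$ such that, for every region $\Omega$
with top $S$ and exits $\cR$,
\[
 \sum_{R\in\cR}\mu(R)\Bigl|\log\frac{\omega_R}{\omega_S}\Bigr|
 \le C_1\bigl(\mu(\cR)+\lambda(\Omega)\bigr).
\]
\end{lemma}

\begin{proof}
Assume $\lambda(\Omega)<\infty$. For $x\in R\in\cR$, put
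\[
 Y(x)=\sum_{Q(g)\in\Omega}\log\Bigl|1-\frac{\delta_g}{x-a_g}\Bigr|.
\]
Each term is $O(\ell_g/|x-a_g|)$. Compare $Y(x)$ with the logarithm of
the finite product for $\omega_R/\omega_S$ in \eqref{eq:ratio}. A gap
that occurs in only one of the two sums is of one of three kinds:
\[
 \ell_g<r_R,\ g\not\subset I_R;\qquad
 \ell_g<r_S,\ g\not\subset I_S;\qquad
 g\subset I_K\text{ with }K\in\cR\setminus\{R\}.
\]
The first two kinds contribute $O(1)$ in absolute value, by
\eqref{eq:sums}. In particular, $Y(x)$ converges absolutely. The gaps
in $I_K$ have total length $O(r_K)$. Hence
\[
 \Bigl|\log\frac{\omega_R}{\omega_S}\Bigr|
 \lesssim|Y(x)|+1+\sum_{K\in\cR}\frac{r_K}{r_K+|x-x_K|}.
\]
By \eqref{eq:max}, the last sum has integral $O(\mu(\cR))$. Also,
\[
 Y=-\Re\sum_{Q(g)\in\Omega}\frac{\delta_g}{\sqrt{w_g}}e_g
   +O\Bigl(\sum_{Q(g)\in\Omega}\frac{|\delta_g|^2}{w_g}e_g^2\Bigr),
 \qquad \frac{|\delta_g|^2}{w_g}\asymp\lambda_g.
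\]
By orthonormality, the integral of $|Y|$ over $\bigcup\cR$ is at most
$C\mu(\cR)^{1/2}\lambda(\Omega)^{1/2}+C\lambda(\Omega)$. Integration
over $\bigcup\cR$ proves the lemma.
\end{proof}

Fix a region $\Omega$ with top $Q$ and a number $L\ge2C_1$. We build a
family $\cS\subset\Omega$, starting with $Q$. Given $S\in\cS$, let
$\cR_S$ consist of the maximal $R\prec S$ for which $R\notin\Omega$ or
$|\log(\omega_R/\omega_S)|>L$. Let $\Omega_S$ be the region with top
$S$ and exits $\cR_S$. Add the members of $\ch(S)=\cR_S\cap\Omega$ to
$\cS$, and continue.

The regions $\Omega_S$ partition $\Omega$, and the sets
$\cR_S\setminus\Omega$ partition its exits. On $\Omega_S\cup\cR_S$, we
have $\omega\asymp\omega_S$, with constants depending on $L$.
Lemma~\ref{lem:log} gives
\begin{equation}\label{eq:children}
 (L-C_1)\,\mu(\ch(S))
 \le C_1\bigl(\mu(\cR_S\setminus\Omega)+\lambda(\Omega_S)\bigr),
\end{equation}
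and consequently
\begin{equation}\label{eq:mchildren}
 m(\ch(S))\lesssim m(\cR_S\setminus\Omega)+\Lambda(\Omega_S).
\end{equation}
When the packing is finite, we take $L=C_1(3+2\mathcal C)$. Then
\eqref{eq:children} gives $\mu(\ch(S))\le\mu(S)/2$. The sets
$S\setminus\bigcup\ch(S)$ are disjoint, so for $\varphi\ge0$,
\begin{equation}\label{eq:sparse}
 \sum_{S\in\cS}\mu(S)\inf_S\varphi\le2\int_E\varphi\,d\mu .
\end{equation}
In this case we also have
\begin{equation}\label{eq:corona}
 \Lambda(\Omega_S)+m(\ch(S))\lesssim m(S).
\end{equation}

\begin{proposition}\label{prop:maximal}
For a region $\Omega$, put
$\omega^*_\Omega=\sup_{R\in\Omega}\omega_R\one_R$. For every array,
\[
 \|\omega_\Omega^*\|_{p'}^{p'}\lesssim m(\partial\Omega)+\Lambda(\Omega).
\]
If the packing is finite, then also
$\Lambda(\Omega)\lesssim\|\omega_\Omega^*\|_{p'}^{p'}$.
\end{proposition}

\begin{proof}
Take $L=2C_1$. Since
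$\omega^*_\Omega\lesssim\sup_{S\in\cS}\omega_S\one_S$, we have
$\|\omega_\Omega^*\|_{p'}^{p'}\lesssim m(\cS)$. Summing
\eqref{eq:mchildren} gives the first estimate. With finite packing and
the larger value of $L$, \eqref{eq:corona} and \eqref{eq:sparse} give
$\Lambda(\Omega)\lesssim m(\cS)\le2\|\omega_\Omega^*\|_{p'}^{p'}$.
\end{proof}

\subsection{Local pieces of the generating function}
For $S\in\T$, let $G_S$ be the unique function that is holomorphic on
$\widehat\C\setminus S$, vanishes at infinity, and is such that
$G-G_S$ extends holomorphically across $S$. It is given by Cauchy's
formula:
\begin{equation}\label{eq:split}
 \frac1{2\pi i}\int_{\Gamma_S'}\frac{G(\zeta)}{z-\zeta}\,d\zeta
 =\begin{cases}
   G_S(z),&z\text{ outside }\Gamma_S',\\
   G_S(z)-G(z),&z\text{ inside }\Gamma_S'.
  \end{cases}
\end{equation}
By uniqueness, $G_S$ is the sum of the $G_R$ over the children $R$ of
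$S$. From \eqref{eq:dist2} and Lemma~\ref{lem:size},
\begin{equation}\label{eq:local}
 |G_S(z)-\one_{\{R\preceq S\}}G(z)|
 \lesssim\omega_S\int_S\frac{d\mu(y)}{r_R+|x-y|},
 \qquad z\in\Gamma_R,\quad x\in R.
\end{equation}

For the rest of Section~\ref{sec:frames}, assume \eqref{eq:range} and
finite packing. The transpose $\A^t$ acts on $L^{p'}$ and is determined
by
\begin{equation}\label{eq:transpose}
 \langle\A^th,1\rangle=(F_h/F)(\infty),\qquad
 \langle\A^th,e_g\rangle=\sqrt{w_g}\,F_h(b_g).
\end{equation}
For $f\in L^\nu$, $1<\nu<\infty$, define a meromorphic function on
$\widehat\C\setminus E$ by
\[
 \cE f(z)=\langle f,1\rangle+\sum_g\langle f,e_g\rangle q_g(z).
\]
Its residues are absolutely summable, by \eqref{eq:coeff}. By
\eqref{eq:pf}, the same series with $e_g$ in place of $q_g$ equals
$F_f/F$. For $z\in\Gamma_Q$ and $x\in Q$, \eqref{eq:dist} gives
$|q_g(z)-e_g(z)|\lesssim\sqrt{w_g}|\delta_g|(x-a_g)^{-2}$. Thus
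Lemmas~\ref{lem:bounded} and~\ref{lem:hardy} imply
\begin{equation}\label{eq:ext}
 \|(\cE f)^*\|_\nu\lesssim\|f\|_\nu .
\end{equation}
The product $G\,\cE f$ lies in $\mathcal O$. Define $u_S\in L^{p'}$ by
\[
 \langle u_S,f\rangle=-\frac1{2\pi i}\int_{\Gamma_S}G\,\cE f\,d\zeta,
 \qquad f\in L^p.
\]
This functional is bounded, because Lemma~\ref{lem:size} gives
\begin{equation}\label{eq:uS}
 |\langle u_S,f\rangle|\lesssim\omega_S\int_S(\cE f)^*d\mu .
\end{equation}
By Cauchy's theorem, $u_S$ is the sum of the $u_R$ over the children
of $S$. Since $G(b_g)=0$ and $F(z)\sim-1/z$ at infinity,
\eqref{eq:split} shows that
\begin{equation}\label{eq:ucoeff}
 \langle u_S,1\rangle=(G_S/F)(\infty),\qquad
 \langle u_S,e_g\rangle=\sqrt{w_g}\,G_S(b_g).
\end{equation}

\begin{lemma}\label{lem:test}
Let $(c_S)_{S\in\T}$ be scalars such that
$\varphi=\sum_S|c_S|\omega_S\one_S\in L^{p'}$. Put
\[
 \sigma_R=\sum_{S\succeq R}c_S,\qquad
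 \psi=\sup_{R\in\T}|\sigma_R|\omega_R\one_R .
\]
Then $u=\sum_Sc_Su_S$ converges weakly, and
$\|u\|_{p'}\lesssim\|\varphi\|_{p'}$. It lies in the range of $\A^t$ if
and only if $\psi\in L^{p'}$. If $u=\A^th$, then
$\|\psi\|_{p'}\lesssim\|h\|_{p'}+\|\varphi\|_{p'}$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:uS} and \eqref{eq:ext}.
Since $\sum|c_S|\omega_S\mu(S)<\infty$, \eqref{eq:split} shows that
$\Psi=\sum c_SG_S$ converges locally uniformly to a member of
$\mathcal O$. Summing \eqref{eq:local} and using \eqref{eq:max}, we get
\begin{equation}\label{eq:near}
 |\Psi/F-\sigma_RP|\lesssim\inf_RM\varphi\quad\text{on }\Gamma_R.
\end{equation}
If $\psi\in L^{p'}$, then $(\Psi/F)^*\in L^{p'}$, so $\Psi=F_h$ with
$h\in L^{p'}$. Comparing \eqref{eq:transpose} with \eqref{eq:ucoeff}
gives $u=\A^th$.

Conversely, let $u=\A^th$. The same formulas show that $\Psi-F_h$
vanishes at every $b_g$ and that $(\Psi-F_h)/G$ vanishes at infinity.
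By \eqref{eq:near}, Lemma~\ref{lem:lagrange} applies to $\Psi-F_h$.
Hence $\Psi=F_h$, and \eqref{eq:near} gives $\psi\lesssim Mh+M\varphi$.
\end{proof}

\subsection{Necessity and the excess formula}
\begin{proof}[Proof of Theorem~\ref{thm:frame}, first part]
Suppose that $\A$ is onto. Then $\|h\|_{p'}\lesssim\|\A^th\|_{p'}$ for
all $h$. Let $\Omega$ be a region for which $\Lambda(\Omega)$ and
$m(\partial\Omega)$ are finite. In Lemma~\ref{lem:test}, take $c_S=1$
at the top, $c_S=-1$ at the exits, and $c_S=0$ elsewhere. Then
$\|\varphi\|_{p'}^{p'}\lesssim m(\partial\Omega)$ and
$\psi=\omega_\Omega^*$. By Proposition~\ref{prop:maximal},
$\psi\in L^{p'}$. Hence $u=\A^th$ for some $h$, and
\[
 \Lambda(\Omega)^{1/p'}\lesssim\|\psi\|_{p'}
 \lesssim\|h\|_{p'}+\|\varphi\|_{p'}
 \lesssim\|u\|_{p'}+\|\varphi\|_{p'}
 \lesssim m(\partial\Omega)^{1/p'}.
\]
This is \eqref{eq:iso}.

If $\Lambda(\T(S))=\infty$, the same is true for some child of $S$.
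Following such children leads to a point of $\Sigma_p$. Together with
Proposition~\ref{prop:maximal}, this gives
\begin{equation}\label{eq:sigma}
 S\cap\Sigma_p=\varnothing
 \iff\Lambda(\T(S))<\infty
 \iff\omega^*_{\T(S)}\in L^{p'}.
\end{equation}
Let $S_1,\dots,S_n$ be distinct cells of one level, each meeting
$\Sigma_p$. By Lemma~\ref{lem:test} and \eqref{eq:sigma}, no nontrivial
combination of the $u_{S_i}$ lies in the range of $\A^t$. This range
is closed, so its codimension is $\dim\ker\A$. Thus
$\dim\ker\A\ge\#\Sigma_p$.

For the reverse inequality, suppose that $\Sigma_p$ has $n<\infty$
points. Choose cells $S_1,\dots,S_n$ of one level $k_0$, each
containing one of them. It suffices to show that $f=0$ whenever
$\A f=0$ and $\langle u_{S_i},f\rangle=0$ for all $i$. If $S$ misses
$\Sigma_p$, then $u_S$ lies in the range of $\A^t$, so
$\langle u_S,f\rangle=0$. By additivity, $\langle u_S,f\rangle=0$ for
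all $S$ of level at least $k_0$. Put $\Psi=G\,\cE f$ and fix
$z\notin E$. For large $k$,
\[
 \Psi(z)=\sum_{S\in\cQ_k}\frac1{2\pi i}\int_{\Gamma_S}\Psi(\zeta)
   \Bigl(\frac1{z-\zeta}-\frac1{z-x_S}\Bigr)d\zeta .
\]
Lemma~\ref{lem:growth}(a) gives $\omega_S\lesssim r_k^{-s}$, and so
\[
 |\Psi(z)|\le C_zr_k\sum_{S\in\cQ_k}\omega_S\int_S(\cE f)^*d\mu
 \lesssim C_zr_k^{1-s}\|(\cE f)^*\|_1\longrightarrow0.
\]
Thus $\cE f=0$. Its residues and its value at infinity vanish, so
$f=0$.
\end{proof}

\subsection{Sufficiency}\label{sec:suff}
Let $\cS$ be the stopping family of the region $\Omega=\T$. For
$R\in\ch(S)$, write $\widehat R=S$. For a function $\phi$ on $\cS$, put
\[
 \nabla\phi(R)=\phi(R)-\phi(\widehat R),\qquad
 \nabla\phi(E)=\phi(E),\qquad
 \|\phi\|_m^{p'}=\sum_{S\in\cS}m(S)|\phi(S)|^{p'},
\]
where $E$ denotes the root.

\begin{lemma}\label{lem:cheeger}
If \eqref{eq:iso} holds, then $\|\phi\|_m\lesssim\|\nabla\phi\|_m$ for
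every $\phi\ge0$ with $\|\phi\|_m<\infty$.
\end{lemma}

\begin{proof}
We first claim that
\begin{equation}\label{eq:setiso}
 m(\cK)\lesssim\sum_{S\in\cS}m(S)|\nabla\one_\cK(S)|
 \qquad\text{if }\cK\subset\cS,\ m(\cK)<\infty.
\end{equation}
Both sides add over the connected components of $\cK$ in the tree
$\cS$, so let $\cK$ be connected, with top $Q$. Then
$\Omega'=\bigcup_{S\in\cK}\Omega_S$ is a region, and the right side of
\eqref{eq:setiso} is $m(\partial\Omega')$. By \eqref{eq:corona},
$\Lambda(\Omega')\lesssim m(\cK)<\infty$. Hence \eqref{eq:mchildren}
and \eqref{eq:iso} give
\[
 m(\cK)\le m(Q)+\sum_{S\in\cK}m(\ch(S))
 \lesssim m(Q)+\Lambda(\Omega')\lesssim m(\partial\Omega').
\]

Apply \eqref{eq:setiso} to the sets $\{\phi^{p'}>t\}$ and integrate
over $t>0$. With $\phi(\widehat E)=0$, we obtain
\[
 \|\phi\|_m^{p'}\lesssim\sum_Sm(S)|\nabla(\phi^{p'})(S)|
 \lesssim\sum_Sm(S)|\nabla\phi(S)|
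       \bigl(\phi(S)+\phi(\widehat S)\bigr)^{p'-1}.
\]
By H\"older's inequality and \eqref{eq:corona}, the last sum is at most
$C\|\nabla\phi\|_m\|\phi\|_m^{p'-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frame}, second part]
Assume \eqref{eq:iso}. Let $h\in L^{p'}$ and $u=\A^th$. We prove
$\|h\|_{p'}\lesssim\|u\|_{p'}$, which implies that $\A$ is onto. The
point is that $u$ controls the oscillation of $\Phi=F_h/G$ on each
stopping region.

\emph{Residues.}
The residue of $\Phi$ at $b_g$ is $\gamma_g=F_h(b_g)/G'(b_g)$. By
\eqref{eq:transpose}, Lemma~\ref{lem:size}, and \eqref{eq:coeff},
\[
 \omega_g|\gamma_g|\asymp\sqrt{w_g}\,|\langle u,e_g\rangle|
 \lesssim\ell_g\inf_{Q(g)}Mu.
\]
Put $U=\bigl(M((Mu)^\tau)\bigr)^{1/\tau}$, with $\tau$ from
Lemma~\ref{lem:moment}. Since $\tau<p'$, we have
$\|U\|_{p'}\lesssim\|u\|_{p'}$. For every $K\in\T$,
\begin{equation}\label{eq:res}
 \sum_{g\subset I_K}|\gamma_g|\lesssim\frac{r_K}{\omega_K}\inf_KU,
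 \qquad
 \sum_{g\subset I_K}\omega_g|\gamma_g|\lesssim r_K\inf_KU.
\end{equation}
The first bound is Lemma~\ref{lem:moment}, summed over $j$. In the
second, the vertices $j$ levels below $K$ contribute at most
$C2^{-j(1-s)}r_K\inf_KU$. Lemma~\ref{lem:lagrange} now gives the
absolutely convergent expansion
\begin{equation}\label{eq:Phi}
 \Phi(z)=\langle u,1\rangle+\sum_g\frac{\gamma_g}{z-b_g}.
\end{equation}

\emph{Two auxiliary functions.}
Let $S(g)\in\cS$ be defined by $Q(g)\in\Omega_{S(g)}$, and put
\[
 V(z)=\sum_g\frac{\omega_{S(g)}\gamma_g}{z-b_g},\qquad
 W(x)=\sum_{K\in\cS}\frac{r_K}{r_K+|x-x_K|}\inf_KU .
\]
Since $\omega_{S(g)}\asymp\omega_g$, unconditionality gives $V=\cE v$
with $|\langle v,e_g\rangle|\asymp|\langle u,e_g\rangle|$ and
$\|v\|_{p'}\lesssim\|u\|_{p'}$. By \eqref{eq:max} and
\eqref{eq:sparse}, for $f\in L^p$,
\[
 \int_EW|f|\,d\mu\lesssim\sum_{K\in\cS}\mu(K)\inf_KU\inf_KMf
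 \le2\int_EU\,Mf\,d\mu .
\]
Together with \eqref{eq:ext}, this shows that $u^\sharp=U+V^*+W$
satisfies $\|u^\sharp\|_{p'}\lesssim\|u\|_{p'}$.

\emph{Oscillation.}
Put $z_S=x_S+ir_S\in\Gamma_S$. We claim that, for $S\in\cS$ and
$R\in\Omega_S\cup\ch(S)$,
\begin{equation}\label{eq:osc}
 \omega_S|\Phi(z)-\Phi(z_S)|\lesssim u^\sharp(x),
 \qquad z\in\Gamma_R,\quad x\in R.
\end{equation}
Clearly $|V(z)-V(z_S)|\le2V^*(x)$. By \eqref{eq:Phi}, it remains to
bound
\[
 \sum_g|\omega_S-\omega_{S(g)}|\,|\gamma_g|
        \Bigl|\frac1{z-b_g}-\frac1{z_S-b_g}\Bigr|.
\]
The gaps with $Q(g)\in\Omega_S$ contribute nothing.

Let $g\subset I_K$ with $K\in\ch(S)$. If $x\in K$, then $r_R\ge r_K$;
otherwise $|x-a_g|\ge r_K$. In both cases \eqref{eq:dist} shows that
$|z-b_g|$ and $|z_S-b_g|$ are at least a constant times
$r_K+|x-x_K|$. Since $\omega_K\asymp\omega_S$, \eqref{eq:res} bounds
the contribution of all such gaps by $CW(x)$.

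Finally, let $g\not\subset I_S$, and let $K$ be the nearest ancestor of
$S$ with $g\subset I_K$. The points $z$ and $z_S$ lie in the rectangle
of a child of $K$ that does not enclose $b_g$. So the difference of the
two kernels is $O(r_S/r_K^2)$. By \eqref{eq:res} and
Lemma~\ref{lem:growth}(a), these gaps contribute at most
\[
 CU(x)\sum_{K\succ S}\frac{r_S}{r_K}
       \Bigl(\frac{\omega_S}{\omega_K}+1\Bigr)
 \lesssim U(x)\sum_{K\succ S}\Bigl(\frac{r_S}{r_K}\Bigr)^{1-s}
 \lesssim U(x).
\]
This proves \eqref{eq:osc}.

\emph{Conclusion.}
Put $\phi(S)=|\Phi(z_S)|$. Since $P\Phi=F_h/F$, we have
$\omega_S\phi(S)\lesssim\inf_SMh$. Thus $\|\phi\|_m<\infty$ by
\eqref{eq:sparse}. At the root, \eqref{eq:Phi} and \eqref{eq:res} give
$\phi(E)\lesssim\inf_EU$. At every other $R\in\cS$, \eqref{eq:osc}
gives $\omega_R|\nabla\phi(R)|\lesssim\inf_Ru^\sharp$. By
Lemma~\ref{lem:cheeger} and \eqref{eq:sparse},
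\[
 \|\phi\|_m\lesssim\|\nabla\phi\|_m\lesssim\|u^\sharp\|_{p'} .
\]
Using \eqref{eq:osc} once more, we get
$(F_h/F)^*\lesssim u^\sharp+\sup_{S\in\cS}\omega_S\phi(S)\one_S$.
Lemma~\ref{lem:hardy} therefore yields
\[
 \|h\|_{p'}\lesssim\|u^\sharp\|_{p'}+\|\phi\|_m\lesssim\|u\|_{p'} .
\]

By Theorem~\ref{thm:complete}, the range of $\A$ is always dense, so it
is closed only when $\A$ is onto. This gives the remaining assertions.
\end{proof}

\section{Bases and conical arrays}\label{sec:bases}

\subsection{The basis criterion}
We first show that the Bessel property is contained in
\eqref{eq:weighted}.

\begin{lemma}\label{lem:auto}
If $\kappa<1/2$, then \eqref{eq:weighted} implies finite packing.
\end{lemma}

\begin{proof}
We claim that there is $C_2$ such that, for every finite partition
$\cR$ of a vertex $Q$ into descendants,
\begin{equation}\label{eq:sub}
 \mu(Q)\omega_Q\le C_2\sum_{R\in\cR}\mu(R)\omega_R .
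\end{equation}
Choose a gap $g\subset I_Q$ with $\ell_g\asymp2^{-n}r_Q$. By
Lemmas~\ref{lem:size} and~\ref{lem:growth}(a), and by differentiating
\eqref{eq:split},
\[
 |G'(b_g)|\gtrsim2^{2n(1-s)}r_Q^{s-2}\omega_Q,\qquad
 |(G-G_Q)'(b_g)|\lesssim r_Q^{s-2}\omega_Q .
\]
Fix $n$ so large that $|G_Q'(b_g)|\ge r_Q^{s-2}\omega_Q$. If
$g\subset I_R$ for some $R\in\cR$, then $R$ is a bounded number of
levels below $Q$, and \eqref{eq:sub} is clear. Otherwise
\eqref{eq:split} and \eqref{eq:dist} give
$|G_R'(b_g)|\lesssim\mu(R)\omega_R\ell_g^{-2}$ for all $R\in\cR$. Since
$G_Q=\sum_{R\in\cR}G_R$, the claim follows.

Now assume \eqref{eq:weighted}. Let $\cR_Q$ be the family of maximal
$R\prec Q$ with $\omega_R<\omega_Q/(2C_2)$. For $r_k<r_Q$, let $Z_k$ be
the part of $Q$ that is not covered by members of $\cR_Q$ of level at
most $k$. Apply \eqref{eq:sub} to these members together with the cells
of level $k$ in $Z_k$. The former account for at most half of the left
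side. By H\"older's inequality and the first estimate of
Proposition~\ref{prop:maximal},
\[
 \mu(Q)\omega_Q\le2C_2\int_{Z_k}\omega^*_{\T(Q)}d\mu
 \lesssim\mu(Z_k)^{1/p}\mu(Q)^{1/p'}\omega_Q .
\]
Letting $k\to\infty$, we find $\mu(\cR_Q)\le\theta\mu(Q)$ with a fixed
$\theta<1$. On the region $\Omega$ with top $Q$ and exits $\cR_Q$, we
have $\omega\gtrsim\omega_Q$. So \eqref{eq:weighted} gives
$\lambda(\Omega)\lesssim\mu(Q)$. Repeating the construction in each
exit yields $\lambda(\T(Q))\lesssim\mu(Q)\sum_{j\ge0}\theta^j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Clearly (2) implies (1). For an unconditional basis $(f_n)$ of $L^p$,
Khintchine's inequality gives
$\|\sum c_nf_n\|_p\asymp\|(\sum|c_nf_n|^2)^{1/2}\|_p$. Since
$|q_g|\asymp|e_g|$ on $E$, (1) implies (2).

By Lemma~\ref{lem:bounded} and Theorem~\ref{thm:frame}, (2) holds
exactly when the packing is finite, \eqref{eq:iso} holds, and
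$\Sigma_p$ is empty. In that case $\Lambda(\T(Q))<\infty$ by
\eqref{eq:sigma}, and \eqref{eq:iso} for the region $\T(Q)$ is
\eqref{eq:weighted}. Conversely, \eqref{eq:weighted} gives
\eqref{eq:iso} and $\Sigma_p=\varnothing$ at once, and it gives finite
packing by Lemma~\ref{lem:auto}. Thus (2) and (3) are equivalent.

For $r_k\le r_Q$, we have $|P_k|\lesssim\omega^*_{\T(Q)}$ on $Q$. So (3)
implies (4), by Lemma~\ref{lem:auto} and
Proposition~\ref{prop:maximal}. Finally, assume (4). Apply
\eqref{eq:local} to the array in which only the poles with
$\ell_g\ge r_k$ are moved. Its product is $P_k$, its generating
function is $F_{P_k}$, and the piece belonging to $Q$ is
$F_{P_k\one_Q}$. With Lemma~\ref{lem:hardy}, we obtain
\[
 \omega_R\lesssim M(P_k\one_Q)(x)+\omega_Q,
 \qquad x\in R\preceq Q,\quad r_R\ge r_k,
\]
uniformly in $k$. Take the supremum over these $R$, integrate, and let
$k\to\infty$. This gives
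$\|\omega^*_{\T(Q)}\|_{p'}^{p'}\lesssim m(Q)$, and
Proposition~\ref{prop:maximal} yields (3).
\end{proof}

\subsection{Conical arrays}
\begin{proof}[Proof of Corollary~\ref{cor:cones}]
Boundedness and density follow from Lemmas~\ref{lem:cone}
and~\ref{lem:bounded} and Theorem~\ref{thm:complete}. By
Proposition~\ref{prop:maximal}, \eqref{eq:iso} is equivalent to
\begin{equation}\label{eq:isomax}
 \|\omega_\Omega^*\|_{p'}^{p'}\lesssim m(\partial\Omega)
 \qquad\text{whenever }\omega_\Omega^*\in L^{p'}.
\end{equation}
Fix $j$ and omit it from the notation, so that $m_k\asymp m(Q_k)$. A
region $\Omega$ with top $Q_k$, $k\ge k_0$, contains $Q_i$ exactly for
$k\le i<n$, where $n\le\infty$. If $n<\infty$, then $Q_n$ is an exit.
We have
\begin{equation}\label{eq:ray}
 \|\omega_\Omega^*\|_{p'}^{p'}\asymp\sum_{k\le i<n}m_i .
\end{equation}
The upper bound follows from Lemma~\ref{lem:cone}. For the lower bound,
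fix $d$ with $\mu(Q_{i+d})\le\mu(Q_i)/2$ for all $i$, and integrate
over the sets $Q_i\setminus Q_{i+d}$, which have bounded overlap. By
\eqref{eq:ray}, \eqref{eq:sigma}, and Lemma~\ref{lem:cone}, $\Sigma_p$
consists of the points $x_j$ with $\sum_im_{j,i}=\infty$.

If \eqref{eq:isomax} holds, the regions $\T(Q_k)\setminus\T(Q_n)$ give
\[
 \sum_{k\le i<n}m_i\lesssim m_k+m_n,\qquad k_0\le k<n<\infty.
\]
When $\sum m_i<\infty$, we let $n\to\infty$ and get
$\sum_{i\ge k}m_i\lesssim m_k$. The tails then decrease geometrically,
so $x_j$ is decaying. When $\sum m_i=\infty$, we take $k=k_0$ and get
$\sum_{i\le n}m_i\lesssim m_n$. The partial sums then increase
geometrically, so $x_j$ is growing.

Conversely, by \eqref{eq:ray}, either alternative gives
\eqref{eq:isomax} for the regions with top $Q_k$, $k\ge k_0$. If the
top has level at least $k_0$ and contains no $x_j$, then $\omega$ is
comparable to a constant on the region, and \eqref{eq:isomax} is
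trivial. Any other region has $m(\partial\Omega)\gtrsim1$. It is the
union of a bounded number of vertices and of regions with tops at
level $k_0$, so \eqref{eq:isomax} holds for it too.
Theorem~\ref{thm:frame} completes the proof.
\end{proof}

\section{Further questions}\label{sec:questions}

\subsection{Larger exponents}
Our results cover every admissible array of \cite{W} when $p\le2$ or
$s\le1/2$. If $p>2$ and $s>1/2$, we need the additional inequality in
\eqref{eq:range}, at least for the small gaps. By
Theorem~\ref{thm:complete}, some such restriction is unavoidable in the
class $\kappa<1/2$: there are Bessel arrays in this class that are
incomplete in $L^p$. Outside \eqref{eq:range}, a classification would
have to count the points where $\omega$ decays too quickly, and to
allow them to cancel against points of $\Sigma_p$. We do not obtain
such a classification.

\subsection{The critical displacement}
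We do not know whether every array with $\kappa=1/2$ is complete in
$L^2(\mu)$. For $1<p<2$, Theorem~\ref{thm:complete} places the threshold
for completeness between $1/2$ and $1/p$, and its value is open.

\begin{thebibliography}{99}

\bibitem{BMS}
Y.~Belov, T.~Y. Mengestie, and K.~Seip,
\emph{Discrete Hilbert transforms on sparse sequences},
Proc. Lond. Math. Soc. (3) \textbf{103} (2011), 73--105.

\bibitem{Bu}
S.~M. Buckley,
\emph{Summation conditions on weights},
Michigan Math. J. \textbf{40} (1993), 153--170.

\bibitem{Ch}
J.~Cheeger,
\emph{A lower bound for the smallest eigenvalue of the Laplacian},
Problems in Analysis, Princeton Univ. Press, 1970, 195--199.

\bibitem{Do}
J.~Dodziuk,
\emph{Difference equations, isoperimetric inequality and transience of
certain random walks},
Trans. Amer. Math. Soc. \textbf{284} (1984), 787--794.

\bibitem{FKP}
R.~Fefferman, C.~Kenig, and J.~Pipher,
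\emph{The theory of weights and the Dirichlet problem for elliptic
equations},
Ann. of Math. (2) \textbf{134} (1991), 65--124.

\bibitem{Le}
N.~Levinson,
\emph{Gap and Density Theorems},
Amer. Math. Soc. Colloq. Publ., vol.~26, 1940.

\bibitem{LS}
Yu.~I. Lyubarskii and K.~Seip,
\emph{Complete interpolating sequences for Paley--Wiener spaces and
Muckenhoupt's $(A_p)$ condition},
Rev. Mat. Iberoam. \textbf{13} (1997), 361--376.

\bibitem{Pa}
B.~S. Pavlov,
\emph{Basicity of an exponential system and Muckenhoupt's condition},
Soviet Math. Dokl. \textbf{20} (1979), 655--659.

\bibitem{Pe}
M.~C. Pereyra,
\emph{On the resolvents of dyadic paraproducts},
Rev. Mat. Iberoam. \textbf{10} (1994), 627--664.

\bibitem{PW}
M.~C. Pereyra and L.~A. Ward,
\emph{Paraexponentials, Muckenhoupt weights, and resolvents of
paraproducts},
Proc. Amer. Math. Soc. \textbf{126} (1998), 135--144.

\bibitem{W}
M.~Withanachchi,
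\emph{Canonical Cauchy bases on Ahlfors regular sets},
arXiv:2611.39266 (2026).

\end{thebibliography}
\end{document}
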